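\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{leftmargin=*}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Span}{span}
\newcommand{\bvar}{\overline{\var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ampl}{\mathcal{A}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the BCFW tiling of the tree and one-loop amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

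\begin{document}

\begin{abstract}
We give a short proof that the BCFW cells tile the $m=4$ amplituhedron at zero and one loop. The proof shifts one vertex of a polygon in $\R^4$ until the polygon degenerates, and counts half-turns of its planar projections. Beyond linear algebra it uses only the Gantmacher--Krein theorem on sign changes.
\end{abstract}

\maketitle

Arkani-Hamed and Trnka \cite{AHT} introduced the amplituhedron as a space whose decompositions should reproduce the BCFW recursion \cite{BCFW,ABCCT,BH} for planar $\mathcal N=4$ SYM. Even-Zohar, Lakrec and Tessler \cite{ELT} proved that the BCFW cells tile the tree amplituhedron, and Tessler \cite{Tes} extended this to one loop. We reprove both results, for the same cells and for all positive $Z$. The terms are defined in Sections \ref{sec:back} and \ref{sec:cells}.

\begin{theorem*}
Let $\ell\in\{0,1\}$ and $n\geq k+4$, and let $Z$ be positive. The amplituhedron map sends each $\ell$-loop BCFW cell in $\Gr^{\geq}_{k,n;\ell}$ homeomorphically onto an open subset of $\Gr_{k,k+4;\ell}$. These images are pairwise disjoint, and the union of their closures is $\Ampl^\ell_{n,k,4}(Z)$. At every boundary point of $\Ampl^\ell_{n,k,4}(Z)$ some boundary twistor vanishes.
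\end{theorem*}

The proof in \cite{Tes} lists the boundary strata of all cells, matches them in pairs, separates neighboring cells by functionaries, and ends with a covering argument. Galashin \cite{Gal1,Gal2} has since proved BCFW tiling theorems at all loop orders, by a correspondence with origami crease patterns and T-duality. His results reach further than ours, which stop at one loop. The argument below needs neither set of tools. It consists of:
\begin{itemize}
\item A description of the BCFW product and the forward limit by three linear maps, which makes their nonnegativity a computation with wedge products (Section \ref{sec:cells}).
\item An analysis of the first degeneration of a polygon under the BCFW shift. The polygon loses a vertex, splits in two, or meets the loop line. In the last case it becomes a limit of tree polygons with two more vertices (Section \ref{sec:shift}).
\item A transversality property which is inherited along the recursion, and which lets one invert the amplituhedron map by Cramer's rule (Section \ref{sec:inj}).
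\item Two inductions on the first degeneration, one for surjectivity and one for separation (Section \ref{sec:tiling}).
\end{itemize}

Several ideas come from earlier work. Viewing a point of the amplituhedron as $n$ vectors in $\R^4$ and studying their sign changes is due to Karp and Williams \cite{KW} and to Arkani-Hamed, Thomas and Trnka \cite{AHTT}. The latter proposed the winding conditions of Section \ref{sec:shift}, and explained why they factorize on boundaries. The closest earlier proofs are those of Galashin \cite{Gal1,Gal2}, who also tiles the space cut out by these conditions, following the shift to its first degeneration. Inverting the map row by row comes from \cite{ELT}, and the BCFW product and the use of coindependence come from \cite{ELPSTW}. The forward limit of cells is taken from \cite{Tes}, and Lemmas \ref{lem:support} and \ref{lem:gauge} have counterparts there. No result of these papers is assumed.

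\setcounter{tocdepth}{1}
\tableofcontents

\section{Background: nonnegative flags, the amplituhedron and sign changes}\label{sec:back}

Let $N$ be a finite linearly ordered index set, which we identify with $[n]$ when convenient. The standard basis of $\R^N$ is $(e_i)$, and $\R^J=\Span(e_j:j\in J)$. A multivector is \emph{nonnegative} if its coefficients in the basis $e_{i_1}\wedge\dots\wedge e_{i_r}$, $i_1<\dots<i_r$, are nonnegative. A subspace $U$ is \emph{nonnegative} if it has a nonnegative Pl\"ucker vector $P_U$, and \emph{positive} if all coefficients of $P_U$ are positive. The index sets of the nonzero coefficients are the \emph{bases} of $U$. A set $J$ is \emph{coindependent} for $U$ if $U\cap\R^J=0$, or equivalently if some basis of $U$ avoids $J$.

\begin{definition}
$\Gr_{k,N;0}$ is the Grassmannian of $k$-planes $C\subseteq\R^N$, and $\Gr_{k,N;1}$ is the variety of flags $C\subset E\subseteq\R^N$ of dimensions $k$ and $k+2$. We write $(C,E)$ for a point of either space. When $\ell=0$, everything that refers to $E$, or to the objects $L$ and $\Lambda$ below, is to be omitted. The compact subset $\Gr^\geq_{k,N;\ell}$ consists of the points for which $C$ and $E$ are nonnegative.

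Let $n\geq k+4$. A linear map $Z:\R^n\to\R^{k+4}$ is \emph{positive} if the maximal minors of its matrix are positive. The \emph{amplituhedron} $\Ampl^\ell_{n,k,4}(Z)$ is the image of
\[\tZ:\Gr^\geq_{k,n;\ell}\to\Gr_{k,k+4;\ell},\qquad (C,E)\mapsto(Y,L)=(Z(C),Z(E)).\]
\end{definition}

In the notation of \cite{Tes}, $E$ is $C+D$. The map $\tZ$ is defined because of the next lemma.

\begin{lemma}\label{lem:Zinj}
A positive $Z$ is injective on every nonnegative subspace $U$ of dimension at most $k+4$.
\end{lemma}
\begin{proof}
In dimension $k+4$ this is the Cauchy--Binet formula. A smaller $U$ can be enlarged. Let $i$ be the largest index with $e_i\notin U$. Every basis of $U$ contains all $j>i$, so $U+\R e_i$ is nonnegative.
\end{proof}

For $f\in\R^n$ let $\bvar(f)$ be the largest number of sign changes of $(f_1,\dots,f_n)$ that can be obtained by giving signs to the zero entries. The following is the one outside result we use.

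\begin{theorem}[Gantmacher--Krein {\cite[Chapter V]{GK}}, see {\cite[Section 1]{Karp}}]\label{thm:GK}
Let $U\subseteq\R^n$ have dimension $r$. If $U$ is nonnegative, then $\bvar(f)\geq r$ for all nonzero $f\in U^\perp$. If $U$ is positive, then $\bvar(f)\leq r-1$ for all nonzero $f\in U$.
\end{theorem}

We mostly count cyclically. Given a \emph{twist} $\sigma=\pm1$, extend a nonzero $f$ by $f_{i+n}=\sigma f_i$, and let $\var(f)$ be the number of sign changes in one period, with zeros skipped. Then $(-1)^{\var(f)}=\sigma$, and $\var(f)$ exceeds the number of sign changes of $(f_1,\dots,f_n)$ by $0$ or $1$.

\begin{lemma}\label{lem:lower}
Let $U$ be nonnegative of dimension $r$, and let $\sigma=(-1)^{r+1}$. If $0\neq f\in U^\perp$ and the zero set of $f$ is coindependent for $U$, then $\var(f)\geq r+1$.
\end{lemma}
\begin{proof}
After deleting the zero set, $U$ is still nonnegative of dimension $r$. Theorem \ref{thm:GK} gives $\var(f)\geq r$, and $\var(f)\equiv r+1\pmod 2$.
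\end{proof}

\section{The BCFW cells}\label{sec:cells}

\subsection{The product and the forward limit}
The last three indices of $N$ are denoted $c<d<n$. For $\gamma,\delta,\eps>0$ put
\[y=\gamma e_c+\delta e_d+\eps e_n,\qquad \hat e=e_d+\tfrac\gamma\delta e_c.\]
The linear maps defined below fix every basis vector that is not mentioned.

\begin{definition}[Product]\label{def:prod}
Let $b=a+1<c$, $N_L=\{1,\dots,a,b,n\}$ and $N_R=\{b,\dots,c,d,n\}$. For $\alpha,\beta,\gamma,\delta,\eps>0$ and $s=\pm1$ put $x=\alpha e_a+\beta e_b$ and $v=x+sy$. Define injections
\[\varphi_L:\R^{N_L}\to\R^N,\quad e_b\mapsto x/\beta,\ \ e_n\mapsto -se_n;\qquad
\varphi_R:\R^{N_R}\to\R^N,\quad e_d\mapsto\hat e,\ \ e_n\mapsto y/\eps.\]
The \emph{product} of $U_L\subseteq\R^{N_L}$ and $U_R\subseteq\R^{N_R}$ is
\[U_L\bowtie U_R=\varphi_L(U_L)+\R v+\varphi_R(U_R),\qquad\text{where } s=(-1)^{\dim U_R}.\]
If one factor is a flag, the product is the flag with $C=C_L\bowtie C_R$ and $E=E_L\bowtie C_R$, respectively $E=C_L\bowtie E_R$. The \emph{support} of the product is $\{a,b,c,d,n\}$.
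\end{definition}

A vector $u=\varphi_L(u_L)+\lambda v+\varphi_R(u_R)$ satisfies
\begin{equation}\label{eq:entries}
\begin{gathered}
u_i=(u_L)_i\ \text{ for } i<a,\qquad u_i=(u_R)_i\ \text{ for } b<i<c,\\
u_a=\lambda\alpha\ \text{ and }\ u_b=\lambda\beta+(u_R)_b\ \text{ if }u_L=0,\qquad u_c=s\lambda\gamma\ \text{ if }u_R=0.
\end{gathered}
\end{equation}

\begin{definition}[Forward limit]\label{def:FL}
Let $N'=\{1,\dots,c,d,A,B,n\}$, in this order. Define
\[\psi:\R^{N'}\to\R^N,\qquad e_d\mapsto\hat e,\quad e_A\mapsto y,\quad e_B\mapsto0,\quad e_n\mapsto-e_n.\]
Its kernel is spanned by $e_B$ and $q=\delta e_d-e_A-\eps e_n$. For $M\subseteq\R^{N'}$ let $M^\circ=\{u\in M:u_B=0\}$, and put
\[\FL(M,y)=\big(\psi(M^\circ),\ \psi(M)+\R y\big).\]
\end{definition}

\begin{rmk}
These are the maps of \cite[Section 2.1]{Tes}. For the product, compare with the block matrix displayed there. The forward limit is defined there by column operations, using an auxiliary index $l$ and two more parameters $\alpha_\star,\beta_\star$. The operations create a row $\gamma e_c+\delta e_d+\eps e_l+\alpha_\star e_A+\beta_\star e_B$. In each $u\in M$ they negate the entries $A,B,n$, add $\frac\gamma\delta u_d$ to entry $c$, and add $-\frac{\beta_\star}{\alpha_\star}u_A$ to entry $B$. Then $E$ is the span of all rows, $C$ is its subspace vanishing at $A$ and $B$, the columns $A,B$ are erased, and $l$ is merged with $n$. The result is $\FL(M,y/\alpha_\star)$.
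\end{rmk}

\begin{lemma}\label{lem:pos}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $U_L,U_R$ be nonnegative. Assume that $\{a,b,n\}$ is coindependent for $U_L$, or that $\{b,c,d,n\}$ is coindependent for $U_R$. Then the sum defining $U_L\bowtie U_R$ is direct, and it is nonnegative. If $I_L$ is a basis of $U_L$ avoiding $b,n$, and $I_R$ is a basis of $U_R$ avoiding $c,d,n$, then $I_L\cup I_R\cup\{d\}$ is a basis of $U_L\bowtie U_R$.
\item Let $U\subseteq\R^{N'}$ be nonnegative, with $U^\circ\neq U$. Unless $U$ contains all of $e_d,e_A,e_n$, the space $\psi(U^\circ)$ is nonnegative of dimension $\dim U-1$. If $\{d,A,B,n\}$ is coindependent for $U$, then $\psi(U)+\R y$ is nonnegative of dimension $\dim U+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a list of vectors \emph{monotone} if every wedge of its members, taken in order, is nonnegative. Deleting a member preserves this, and so does inserting a positive combination of two neighbors between them. Hence the list
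\[e_1,\dots,e_a,\ x,\ e_b,\dots,e_c,\ \hat e,\ y,\ e_n\]
is monotone, and so is the list without $x$.

(a) If $u=0$ in \eqref{eq:entries}, then $u_L\in\R^{\{a,b,n\}}$ and $u_R\in\R^{\{b,c,d,n\}}$. One of them vanishes by assumption, hence so does $\lambda$, and then the other one. Write $\varphi_L(P_{U_L})=\xi_0-s\,\xi_1\wedge e_n$, where $\xi_0$ comes from the terms without $e_n$, and put $\rho=\varphi_R(P_{U_R})$. Since $s=(-1)^{\deg\rho}$,
\[\varphi_L(P_{U_L})\wedge v\wedge\rho=\xi_0\wedge x\wedge\rho+\xi_0\wedge\rho\wedge y+\xi_1\wedge x\wedge\rho\wedge e_n+\xi_1\wedge\rho\wedge y\wedge e_n.\]
Each summand is a nonnegative combination of ordered wedges from the list. The second summand has a positive coefficient at $I_L\cup I_R\cup\{d\}$.

(b) Write the terms of $P_U$ which contain $e_B$ as $\xi_0\wedge e_B+\xi_1\wedge e_B\wedge e_n$, with $\xi_0$ free of $e_n$. Then $\xi_0-\xi_1\wedge e_n$ is a Pl\"ucker vector of $U^\circ$, and its image is $\psi(\xi_0)+\psi(\xi_1)\wedge e_n$. This is a positive combination of ordered wedges from the list, one for each basis of $U^\circ$. Such a wedge vanishes only if the basis contains $d,A,n$. If every basis does, then $e_d,e_A,e_n\in U^\circ$.

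For the second claim, $\psi^{-1}(\R y)=\Span(e_A,e_B,q)$ meets $U$ trivially, which gives the dimension. Write the terms of $P_U$ without $e_A,e_B$ as $\eta_0+\eta_1\wedge e_n$, with $\eta_0$ free of $e_n$. Then $\psi(P_U)\wedge y=\psi(\eta_0)\wedge y+\psi(\eta_1)\wedge y\wedge e_n$ is nonnegative.
\end{proof}

\subsection{The cells and the supports of their vectors}
\begin{definition}[{\cite[Section 2.2]{Tes}}]\label{def:cells}
The \emph{BCFW cells} on $N$ are generated by the following steps. In each step the parameters range over all positive values.
\begin{enumerate}
\item For $|N|\geq3$, the point $\Gr_{0,N;0}$ is the \emph{trivial} cell.
\item A nontrivial cell on $N\setminus\{d\}$ gives a cell on $N$ by adding a \emph{zero column} at $d$.
\item Cells $S_L$ on $N_L$ and $S_R$ on $N_R$, with at most one loop between them, give the cell $S_L\bowtie S_R$.
\item A tree cell (that is, a cell with $\ell=0$) is \emph{admissible} if none of its product steps is supported on the last five indices. An admissible tree cell $S'$ on $N'$ whose last step is a product gives the one-loop cell $\FL(S')$.
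\end{enumerate}
The steps which produce a cell form its \emph{recipe}. We regard cells as labeled by their recipes, which correspond to the chord diagrams of \cite{Tes}.
\end{definition}

There are finitely many recipes for each $N$, and the only cell on three indices is the trivial one. If an admissible cell is a product, then its right factor has at least five indices and is admissible.

\begin{lemma}\label{lem:support}
At each step of a recipe the spaces have the expected dimensions and are nonnegative. Moreover, let $(C,E)$ be a point of a cell $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S$ is a tree cell, every nonzero $u\in C$ has at least two nonzero entries outside the last three positions. If $S$ is admissible, the same holds with the last four positions.
\item The set $\{1,c,d,n\}$ is coindependent for $C$.
\item If $S$ is a tree cell which is not admissible, some nonzero $u\in C$ is supported on the last five positions.
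\end{enumerate}
\end{lemma}
\begin{proof}
We induct on the recipe. The first sentence follows from Lemma \ref{lem:pos}, whose hypotheses are given by (a) and (b) for the previous steps.

(a) Let $r\in\{3,4\}$ be the number of excluded positions. After a zero column step, both cases follow from the case $r=3$ of the smaller cell. For a product use \eqref{eq:entries}. If $u_L\neq0$, then $u$ has two nonzero entries before $a$. Suppose $u_L=0$ and $u_R\neq0$, so that $u_R$ has two nonzero entries in $[b,n-r]$. If $\lambda=0$, both are entries of $u$. If $\lambda\neq0$, one of them is an entry of $u$, and $u_a\neq0$. Finally, if $u=\lambda v$, then $u_a,u_b\neq0$ and $b\leq n-r$.

(b) The zero column step is clear. For a product and $u\in\R^{\{1,c,d,n\}}$, induction and \eqref{eq:entries} give $u_L=u_R=0$, and then $\lambda\beta=u_b=0$. Now let $C=\psi(M^\circ)$, where $M=C_L\bowtie C_R$ has support $\{a,b,A,B,n\}$. Choose a basis $I_L$ of $C_L$ avoiding $1,a,b,n$, by (b), and a basis $I_R$ of $C_R$ avoiding $c,d,A,B,n$, by (a). By Lemma \ref{lem:pos}(a), $I_L\cup I_R\cup\{B\}$ is a basis of $M$. If $u\in M^\circ$ and $\psi(u)\in\R^{\{1,c,d,n\}}$, then $u$ is supported on $\{1,c,d,A,n\}$. So $u$ vanishes on this basis, and $u=0$.

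(c) Take the vector $v$ of the step supported on the last five indices. The later steps apply maps $\varphi_R$ to it, and these keep it supported there.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $M\in S'$ be as in Definition \ref{def:cells}(4), and let $\alpha',\dots,\eps'$ be the parameters of its last step. The following moves keep $M$ in $S'$ and do not change $\FL(M,y)$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Multiply $y$ by $\lambda>0$, and divide column $A$ of $M$ by $\lambda$.
\item Multiply column $B$ by $\lambda>0$.
\item Add $t$ times column $B$ to column $A$, where $\gamma'+t\delta'>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
None of the moves changes $\psi(M^\circ)$ or $\psi(M)+\R y$. Positively rescaling the columns of a product rescales its parameters and the columns of its factors, so by induction it preserves every tree cell. Move (G3) only replaces $\gamma'$ by $\gamma'+t\delta'$.
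\end{proof}

\section{Twistor configurations and the BCFW shift}\label{sec:shift}

\subsection{Configurations and their solutions}\label{sub:conf}
A \emph{configuration} $(z,\Lambda)$ on $N$ consists of a linear map $z:\R^N\to\R^4$ and an oriented $2$-plane $\Lambda\subset\R^4$. We write $z_i=z(e_i)$, identify oriented planes with decomposable $2$-vectors, and denote the determinant on $\R^4$ by $\lr{\,\cdot\,}$. A point $(C,E)$ \emph{solves} the configuration if
\[z(C)=0\quad\text{and}\quad z(E)\subseteq\Lambda.\]
A point $(Y,L)\in\Gr_{k,k+4;\ell}$ gives the configuration $z=Z\bmod Y$, $\Lambda=L/Y$. Here one chooses an identification $\R^{k+4}/Y\cong\R^4$ and an orientation of $\Lambda$, and locally this can be done continuously. By Lemma \ref{lem:Zinj}, the nonnegative solutions of this configuration are exactly the $\tZ$-preimages of $(Y,L)$.

Each step of a recipe turns a solution into solutions of \emph{derived} configurations.
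\begin{itemize}
\item For a zero column, delete $z_d$.
\item A product solves $(z,\Lambda)$ if and only if $z(v)=0$ and its factors solve $z^L=z\circ\varphi_L$ and $z^R=z\circ\varphi_R$. The plane $\Lambda$ goes with the one-loop factor.
\item Let $M^\circ\neq M$ and $\hat z_d=z(\hat e)$. Then $\FL(M,y)$ solves $(z,\Lambda)$ if and only if $z'(M)=0$ for some
\begin{equation}\label{eq:zprime}
z'=(z_1,\dots,z_c,\ \hat z_d,\ z'_A,\ z'_B,\ -z_n),\qquad z'_A=z(y)\in\Lambda,\quad z'_B\in\Lambda.
\end{equation}
Indeed, $z\circ\psi$ vanishes on $M^\circ$ exactly when it has the form $u\mapsto-u_Bz'_B$ on $M$, and then $z'_B$ is unique. Moves (G1) and (G2) rescale $z'_A$ and $z'_B$, and (G3) replaces $z'_B$ by $z'_B-tz'_A$.
\end{itemize}

\subsection{Positive configurations}
Fix a twist $\sigma$ and put $z_{i+n}=\sigma z_i$. The \emph{edges} of $z$ are $\omega_i=z_i\wedge z_{i+1}$, $i\in\mathbb Z/n$. For an oriented plane $\Theta$, orient $\R^4/\Theta$ by $\lr{\Theta\,\cdot\,\cdot}$. A twisted periodic sequence \emph{turns modulo $\Theta$} if in $\R^4/\Theta$ each step from one vector to the next has angle in $(0,\pi)$. The total angle of a period is then $h\pi$, where the \emph{number of half-turns} $h$ is a positive integer smaller than the number of steps. Every nonzero functional $f$ vanishing on $\Theta$ has exactly $h$ sign changes per period, and $(-1)^h=\sigma$. We write $f(z)=(f(z_i))_i$.

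We will also meet limits of such sequences in which all vectors stay nonzero and one step degenerates, to angle $0$ or $\pi$. A nonzero functional on $\R^4/\Theta$ which vanishes at both ends of that step then has
\begin{equation}\label{eq:degenerate}
h\text{ sign changes if the angle is }0,\qquad h-2\text{ sign changes if the angle is }\pi.
\end{equation}

\begin{definition}
For $n\geq4$, call $z$ a \emph{positive polygon} if $\lr{\omega_i\omega_j}>0$ whenever $i-j\not\equiv0,\pm1\pmod n$.
\end{definition}

Delete the two ends of $\omega_i$ from a positive polygon. The remaining sequence turns modulo $\omega_i$, since the step across the gap has $\lr{\omega_i\,z_{i-1}z_{i+2}}=\lr{\omega_{i-1}\omega_{i+1}}>0$. A nonzero functional vanishing on $z_i,z_{i+1},z_{i+2}$ shows that $\omega_i$ and $\omega_{i+1}$ give the same number of half-turns. We write this number as $k+1$ and call $k$ the \emph{level}. Thus $\sigma=(-1)^{k+1}$, $0\leq k\leq n-4$, and $\var f(z)=k+1$ for every nonzero $f$ that vanishes on an edge.

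\begin{definition}
$\Pos^0_{k,N}$ is the set of positive polygons of level $k$. $\Pos^1_{k,N}$ is the set of $(z,\Lambda)$ such that $z\in\Pos^0_{k,N}$ and $z$ turns modulo $\Lambda$ with $k+3$ half-turns. The brackets $\lr{\omega_i\omega_j}$ of nonadjacent edges and the brackets $\lr{\Lambda\,\omega_i}$ are the \emph{boundary twistors}.
\end{definition}

Both sets are open, because numbers of half-turns are locally constant where the boundary twistors are positive.

\begin{lemma}\label{lem:amplP}
For suitable orientations, the configuration of any point of $\Ampl^\ell_{n,k,4}(Z)$ lies in $\overline{\Pos^\ell_{k,n}}$.
\end{lemma}
\begin{proof}
Let the point be $\tZ(C,E)$. Orient $\R^{k+4}/Y$ by $\det(Z(P_C)\wedge\cdot)$, and orient $\Lambda$ by $Z(P_E)=Z(P_C)\wedge\Lambda$. Totally positive matrices come arbitrarily close to the identity, and by Cauchy--Binet they send nonnegative subspaces to positive ones. So we may assume that $C$ and $E$ are positive. Put $e_{n+1}=(-1)^{k+1}e_1$. For nonadjacent $i,j$ the multivectors $P_C\wedge e_i\wedge e_{i+1}\wedge e_j\wedge e_{j+1}$ and $P_E\wedge e_i\wedge e_{i+1}$ are nonnegative and nonzero. Hence the boundary twistors are positive.

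Every vector $f(z)$ lies in the row span of the matrix of $Z$. So $\bvar f(z)\leq k+3$ for $f\neq0$, by Theorem \ref{thm:GK}. Let $f$ vanish on $z_1,z_2$ and on no other $z_i$. The two zeros contribute $2$ to $\bvar$, so $\var f(z)\leq k+2$. Lemma \ref{lem:lower} for $C$ gives $\var f(z)\geq k+1$. By parity, the level is $k$. Now let $f$ vanish on $\Lambda$ and on no $z_i$. Then $\var f(z)\leq k+4$, and Lemma \ref{lem:lower} for $E$ gives $\var f(z)\geq k+3$. By parity there are $k+3$ half-turns.
\end{proof}

We will often apply Lemma \ref{lem:lower} together with the following remark. If $z(C)=0$ and the vectors $(z_j)_{j\in J}$ are independent, then $J$ is coindependent for $C$.

\subsection{The first wall}
Let $(z,\Lambda)\in\Pos^\ell_{k,N}$ with $k+\ell>0$. The \emph{shift} $z(t)$ replaces $z_d$ by $z_d+tz_c$. It changes only one edge, $\omega_d$. The only boundary twistors that change are the brackets of $\omega_d$ with $\Theta\in\{\omega_1,\dots,\omega_{c-2},\Lambda\}$. They equal $\gamma_\Theta-t\delta_\Theta$, where
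\[\gamma_\Theta=\lr{\Theta\,z_dz_n}>0,\qquad\delta_\Theta=-\lr{\Theta\,z_cz_n},\qquad\eps_\Theta=\lr{\Theta\,z_cz_d}>0.\]
By Cramer's rule in $\R^4/\Theta$,
\begin{equation}\label{eq:cramer}
\gamma_\Theta z_c+\delta_\Theta z_d+\eps_\Theta z_n\in\Theta,
\end{equation}
and up to scale no other combination of $z_c,z_d,z_n$ lies in $\Theta$.

Call $(z,\Lambda)$ \emph{generic} if any four of the $z_i$ are independent, any two are independent modulo $\Lambda$, and the ratios $\gamma_\Theta/\delta_\Theta$ are distinct. These ratios are distinct as rational functions: the one for $\omega_a$ depends on $z_{a+1}$ while the earlier ones do not, and only the last depends on $\Lambda$. So generic configurations are dense. For the rest of this section $(z,\Lambda)$ is generic.

A \emph{wall} is a $\Theta$ with $\delta_\Theta>0$. The \emph{first wall} is the one with the smallest ratio $t_*=\gamma_\Theta/\delta_\Theta$. If there is no wall, put $t_*=\infty$. For $0\leq t<t_*$ the shifted configuration stays in $\Pos^\ell_{k,N}$.

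\begin{lemma}\label{lem:nowall}
If there is no wall, deleting $z_d$ gives a point of $\Pos^\ell_{k,N\setminus\{d\}}$.
\end{lemma}
\begin{proof}
The new edge $z_c\wedge z_n$ has the positive brackets $-\delta_\Theta$. If $f(z_c)\neq0$ and $t$ is large, then $f$ has as many sign changes on $z(t)$ as on $z$ with $z_d$ deleted. Apply this to an $f$ vanishing on $\omega_n$ and to an $f$ vanishing on $\Lambda$. It shows that the numbers of half-turns do not change. At least four vertices remain: if $\ell=0$ then $n\geq k+4\geq5$, and if $\ell=1$ then $k+3$ half-turns need at least four steps.
\end{proof}

From now on suppose that there is a first wall $\Theta$. Put $(\gamma,\delta,\eps)=(\gamma_\Theta,\delta_\Theta,\eps_\Theta)$ and $\hat z=z(t_*)$, and write $\hat\omega_d$ for the shifted edge. Every boundary twistor of $\hat z$ other than $\lr{\Theta\,\hat\omega_d}$ is positive. By \eqref{eq:cramer}, $\delta\hat z_d+\eps z_n\in\Theta$. So modulo $\Theta$ the step from $\hat z_d$ to $z_n$ has angle $\pi$. Let $f_0$ be the functional which vanishes on $\Theta$ and $z_n$ and has $f_0(z_c)=1$. By \eqref{eq:degenerate},
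\begin{equation}\label{eq:f0}
\var f_0(\hat z)=k-1\ \text{ if }\Theta=\omega_a,\qquad\var f_0(\hat z)=k+1\ \text{ if }\Theta=\Lambda.
\end{equation}

\begin{lemma}\label{lem:beyond}
For $t$ slightly larger than $t_*$, the configuration $(z(t),\Lambda)$ has no solution in $\Gr^\geq_{k,N;\ell}$.
\end{lemma}
\begin{proof}
Let $f_t$ vanish on $\Theta$, with $f_t(z_c)=1$ and $f_t(z_n)=(t\delta-\gamma)/2\eps>0$. By \eqref{eq:cramer}, $f_t(z_d+tz_c)=(t\delta-\gamma)/2\delta>0$. As $t$ decreases to $t_*$, $f_t$ tends to $f_0$. By genericity, $f_t(z(t))$ has the sign pattern of $f_0(\hat z)$, except that the zeros at $d$ and $n$ take the sign of the entry $c$ before them. So its number of sign changes is given by \eqref{eq:f0}. If $\Theta=\omega_a$, its zero set is $\{a,a+1\}$, and this contradicts Lemma \ref{lem:lower} for $C$. If $\Theta=\Lambda$, it has no zeros, and this contradicts Lemma \ref{lem:lower} for $E$.
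\end{proof}

\begin{lemma}[Factorization]\label{lem:factor}
Suppose $\Theta=\omega_a$, and let $b=a+1$. There are $\alpha,\beta>0$ and $s=\pm1$ with $z(v)=0$. With twists $-s\sigma$ and $-s$, the derived configurations $z^L$ and $z^R$ are positive polygons, except that for $a=1$ the left one is a triangle, to which we assign level $0$. Their levels satisfy
\[k_L+k_R=k-1,\qquad s=(-1)^{k_R}.\]
If $\ell=1$, both turn modulo $\Lambda$, and their numbers of half-turns satisfy $h_L+h_R=k+3$.
\end{lemma}
\begin{proof}
Look at $z_1,\dots,z_c$ modulo $\hat\omega_d$. There are $k+1$ half-turns, and only the step from $z_a$ to $z_b$ is degenerate. The functional $f_0$ vanishes on $\hat\omega_d$, $z_a$ and $z_b$. By \eqref{eq:degenerate} and \eqref{eq:f0}, this step has angle $\pi$. The nonzero vector $\delta\hat z_d+\eps z_n$ lies in both $\omega_a$ and $\hat\omega_d$, so its coefficients on $z_a,z_b$ have the same sign. This gives $\alpha,\beta>0$ and $s$ with
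\[p:=\alpha z_a+\beta z_b=-s(\delta\hat z_d+\eps z_n),\]
which is the equation $z(v)=0$. Up to positive scalings of the vertices,
\[z^L=(z_1,\dots,z_a,\,p,\,-sz_n),\qquad z^R=(z_b,\dots,z_c,\,\hat z_d,\,-sp).\]
So the edges of $z^L$ are positive multiples of $\omega_1,\dots,\omega_a,\hat\omega_d,\omega_n$, and those of $z^R$ are positive multiples of $\omega_b,\dots,\omega_c,\hat\omega_d,\omega_a$. In both lists $\omega_a$ and $\hat\omega_d$ are adjacent. Hence all brackets of nonadjacent edges are positive.

Modulo $\hat\omega_d$, let $\theta_L$ be the angle swept from $z_1$ to $z_a$, and $\theta_R$ the angle swept from $z_b$ to $z_c$. In each positive polygon, and in $\hat z$, the step which closes the period has angle in $(0,\pi)$. Therefore
\[\theta_L+\pi+\theta_R\in(k\pi,(k+1)\pi),\qquad\theta_R\in(k_R\pi,(k_R+1)\pi).\]
If $a=1$ then $\theta_L=0$, so $k=k_R+1$. If $a>1$ then $\theta_L\in(k_L\pi,(k_L+1)\pi)$, so $k-k_L-k_R\in\{1,2\}$. This number is odd, because the product of the two twists is $\sigma$. The twist of $z^R$ gives $s=(-1)^{k_R}$.

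Finally, $\Lambda$ has a positive bracket with every edge in both lists. Modulo $\Lambda$, the vector $p$ subdivides the step from $z_a$ to $z_b$, and $-sp$ subdivides the step from $\hat z_d$ to $z_n$. So $z^L$ and $z^R$ divide the total angle $(k+3)\pi$ between them.
\end{proof}

\begin{lemma}[Forward limit]\label{lem:forward}
Suppose $\Theta=\Lambda$. Let $z'_A=z(y)=\delta\hat z_d+\eps z_n$, and choose $p$ with $z'_A\wedge p=\Lambda$. Let $z'(\mu,\nu)$ be the configuration \eqref{eq:zprime} with $z'_B=\mu p+\nu z'_A$ and twist $-\sigma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all large $T$, $z'(1,-T)\in\overline{\Pos^0_{k+1,N'}}$.
\item If $z'(\mu,\nu)$ is solved by a nonnegative $(k+1)$-plane for which $\{A,B\}$ is coindependent, then $\mu>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We will use that $\lr{z_cz_dz_np}=\lr{\omega_c\Lambda}/\eps>0$.

(a) The edges of $z'=z'(1,-T)$ are $\omega_n,\omega_1,\dots,\omega_c$ and
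\[\omega'_d=\eps\hat\omega_d,\qquad\omega'_A=\Lambda,\qquad\omega'_B=T\delta\,\hat\omega_d+z_n\wedge p.\]
We have $\lr{\omega_c\omega'_B}=\lr{z_cz_dz_np}>0$, and $\lr{\omega_j\omega'_B}>0$ for $1\leq j<c$ when $T$ is large. So every bracket of nonadjacent edges is positive, except for
\[\lr{\omega'_d\omega'_B}=-\lr{\hat z_d\,z'_A\,z'_B\,z_n}=0,\qquad\lr{\omega'_d\omega_n}=\lr{\hat z_d\,z'_A\,z_n\,z_{n+1}}=0.\]
These two are independent linear functions of $z'_A$, because $\delta\lr{\hat z_d\,z'_B\,z_n\,z_{n+1}}=\lr{\Lambda\,\omega_n}\neq0$. An arbitrarily small change of $z'_A$ therefore gives a positive polygon. We compute its level modulo the edge $(A,B)$. As the change tends to zero, the steps tend to those of $\hat z$ modulo $\Lambda$, except that the step from $\hat z_d$ to $z_n$, of angle $\pi$, is replaced by the step from $\hat z_d$ to $-z_n$, of angle $0$. So there are $k+2$ half-turns, and the level is $k+1$.

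(b) The functional $f_1=-\lr{z_cz_dz_n\,\cdot\,}$ vanishes on the edge $\omega_c$, so $\var f_1(\hat z)=k+1$. Its zeros on $\hat z$ are exactly $c,d,n$, and
\[f_1(z_{c-1})=\lr{\omega_{c-1}\omega_d}>0,\qquad f_1(z_{n+1})=-\lr{\omega_c\omega_n}<0,\qquad f_1(p)<0.\]
Perturb $f_1$ to $f$ with $f(z_c)>0$, $f(\hat z_d)>0$ and $f(z'_A)=0$. Then $f(z_n)<0$. The signs of $f(\hat z)$ at $c-1,c,d,n,n+1$ are $+,+,+,-,-$, so still $\var f(\hat z)=k+1$. Suppose $\mu\leq0$. On $z'(\mu,\nu)$ the entries of $f$ at $A$ and $B$ are $0$ and $\mu f(p)\geq0$, and the entries at $n$ and $n+1$ are positive. So there are only $k$ sign changes, and the zeros lie in $\{A,B\}$. This contradicts Lemma \ref{lem:lower}.
\end{proof}

\section{Injectivity}\label{sec:inj}

In this section we prove the following.

\begin{theorem}\label{thm:inj}
Let $S\subseteq\Gr^\geq_{k,n;\ell}$ be a BCFW cell and let $Z$ be positive. Then $\tZ$ is a homeomorphism from $S$ onto an open subset of $\Gr_{k,k+4;\ell}$. In particular, $S$ is a manifold of dimension $4(k+\ell)$.
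\end{theorem}

\subsection{Regular solutions}
\begin{definition}
Consider a solution which lies in a cell, together with parameters that produce it. It is \emph{regular} if $\lr{z_az_bz_cz_d}\neq0$ at every product step of the recipe, and $\lr{\Lambda\,z_cz_d}\neq0$ at the forward limit step. Each bracket is evaluated in the derived configuration of its step.
\end{definition}

The maps $\varphi_L,\varphi_R$ fix $e_i\wedge e_{i+1}$ whenever $i,i+1\neq n$. So for a tree cell, regularity is the nonvanishing of certain brackets $\lr{\omega_i\omega_j}$ of the original $z$, in which neither edge contains $n$. In particular, the moves (G1)--(G3) preserve regularity.

\begin{lemma}\label{lem:rigid}
Suppose that $(z,\Lambda)$ has a regular solution in a cell $S$. Then it has no other solution in $S$. Every nearby configuration has a regular solution in $S$, which depends on it continuously.
\end{lemma}
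\begin{proof}
We induct on the recipe. The trivial cell and the zero column step are clear. At a product step, $\lr{z_az_bz_cz_d}\neq0$ implies that $z(v)=0$ determines $v$ up to scale. Near $z$ this $v$ varies continuously and its parameters stay positive. So $z^L$ and $z^R$ are determined and vary continuously, and we apply induction to the factors.

Let $S=\FL(S')$. By Lemma \ref{lem:gauge}, each point of $S$ can be written as $\FL(M,y)$ with $\eps=1$ and $\gamma'=\delta'=\eps'=1$. Since $\lr{\Lambda\,z_cz_d}\neq0$, the condition $z(y)\in\Lambda$ determines $y$, and hence $\hat z_d$ and $z'_A$. The last step of $M$ has support $\{a,b,A,B,n\}$ with $b\leq c$, and it imposes
\[\alpha'z_a+\beta'z_b+s(z'_A+z'_B-z_n)=0.\]
Regularity gives $\lr{z_az_bz'_Az'_B}\neq0$, so $z_a,z_b$ are independent modulo $\Lambda$. The equation modulo $\Lambda$ determines $\alpha',\beta'$, and then it determines $z'_B\in\Lambda$. Thus $y$ and $z'$ are functions of $(z,\Lambda)$, and they extend continuously to nearby configurations. Apply induction to $S'$ and $z'$.
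\end{proof}

\subsection{Transversality}
\begin{definition}
A solution $(C,E)$ is \emph{transverse} if $z(U)=\R^4$ for every nonnegative $U\supset C$ of dimension $\dim C+4$.
\end{definition}

By Lemma \ref{lem:Zinj}, each $(C,E)\in\Gr^\geq_{k,n;\ell}$ is a transverse solution of the configuration of $\tZ(C,E)$.

\begin{lemma}\label{lem:regular}
Every transverse solution which lies in a cell is regular.
\end{lemma}
\begin{proof}
We induct on the recipe, treating tree cells first. Transversality clearly passes through a zero column step.

\smallskip\noindent\textbf{Products.}
Let $u\in C=C_L\bowtie C_R$ be supported on $\{a,b,c,d\}$. By \eqref{eq:entries} and Lemma \ref{lem:support}(b), $u_L=u_R=0$, and then $u_n=0$ gives $u=0$. So $C+\R^{\{a,b,c,d\}}$ has dimension $\dim C+4$. It is nonnegative, since $a,b$ and $c,d$ are consecutive. Transversality gives $\lr{z_az_bz_cz_d}\neq0$.

Let $U_L\supset C_L$ be nonnegative of dimension $\dim C_L+4$. By Lemmas \ref{lem:pos}(a) and \ref{lem:support}(b), the space $U_L\bowtie C_R\supset C$ is nonnegative of dimension $\dim C+4$. Hence $z^L(U_L)=z(U_L\bowtie C_R)=\R^4$, and the left factor is transverse. The same argument with $C_L\bowtie U_R$ applies to the right factor. This completes the proof for tree cells.

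\smallskip\noindent\textbf{The forward limit.}
Let $(C,E)=\FL(M,y)$. If $u\in M$ and $\psi(u)+\lambda y\in\R^{\{c,d\}}$, then $u$ is supported on $\{c,d,A,B,n\}$. So $u=0$ by Lemma \ref{lem:support}(a), and then $\lambda=0$. Thus $E+\R^{\{c,d\}}$ is nonnegative of dimension $\dim C+4$, and transversality gives $\lr{\Lambda\,z_cz_d}\neq0$.

It remains to show that $M$ is a regular solution of $z'$. For $\tau\geq0$ let $X_\tau=\Span(e_d,e_A,e_n-\tau e_B)$, and consider the following weakening of transversality:
\begin{itemize}[leftmargin=3em]
\item[$(*_\tau)$] $z'(U)=\R^4$ for every nonnegative $U\supset M$ of dimension $\dim M+4$ with $X_\tau\not\subseteq U$.
\end{itemize}
Property $(*_0)$ holds. Indeed, for such $U$ the space $\psi(U^\circ)\supset C$ is nonnegative of dimension $\dim C+4$ by Lemma \ref{lem:pos}(b), and $z'(U)\supseteq z(\psi(U^\circ))=\R^4$. So it is enough to prove the following claim.

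\smallskip
\emph{Let $M$ lie in an admissible tree cell whose last five indices are $c,d,A,B,n$, and let $M$ solve $z'$. Assume $(*_\tau)$, where $\tau>0$ if the last step is a zero column. Then $M$ is regular.}
\smallskip

We induct on the recipe again. If the last step is a zero column at $B$, no subspace of $\R^{N'\setminus\{B\}}$ contains $X_\tau$. So $M$ is transverse on $N'\setminus\{B\}$, hence regular.

Otherwise $M=C_L\bowtie C_R$, with support $\{a,b,A,B,n\}$ and $b\leq c$. The space
\[V=\R^{N_L\cup\{A,B\}}+\varphi_R(C_R)\]
does not contain $e_d$. If it did, $C_R$ would contain a nonzero vector supported on $\{b,d,A,B,n\}$, contrary to Lemma \ref{lem:support}(a). Now $M+\R^{\{a,b,A,B\}}$ and all spaces $U_L\bowtie C_R$ lie in $V$, so $(*_\tau)$ applies to them. As in the product case, $\lr{z'_az'_bz'_Az'_B}\neq0$, and $C_L$ is transverse and hence regular.

For the right factor put $\tau'=\tau+\delta'/\eps'>0$, so that $\varphi_R(X_{\tau'})=X_\tau$. Suppose $X_\tau\subseteq C_L\bowtie U_R$. The vectors of $X_\tau$ vanish at $1,\dots,a$. By \eqref{eq:entries} and Lemma \ref{lem:support}(b) they have $u_L=0$ and $\lambda=0$, so $X_{\tau'}\subseteq U_R$. Therefore $C_R$ satisfies $(*_{\tau'})$, and it is regular by induction.
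\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By Lemma \ref{lem:regular}, each point of $S$ is a regular solution of the configuration of its image. By Lemma \ref{lem:rigid}, it is the only preimage in $S$ of that image. By the same lemma, all nearby points of $\Gr_{k,k+4;\ell}$ have preimages in $S$, which vary continuously.
\end{proof}

\section{Tiling the amplituhedron}\label{sec:tiling}

Together with Theorem \ref{thm:inj}, the next two theorems make up the theorem stated at the beginning. In both, $\ell\in\{0,1\}$, $n\geq k+4$, $Z$ is positive, and the cells are the BCFW cells in $\Gr^\geq_{k,n;\ell}$.

\begin{theorem}\label{thm:sep}
Cells with different recipes have disjoint images under $\tZ$.
\end{theorem}

\begin{theorem}\label{thm:surj}
$\Ampl^\ell_{n,k,4}(Z)=\bigcup_S\overline{\tZ(S)}$. At every boundary point of $\Ampl^\ell_{n,k,4}(Z)$, one of the boundary twistors $\lr{z_iz_{i+1}z_jz_{j+1}}$, $\lr{\Lambda\,z_iz_{i+1}}$ vanishes.
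\end{theorem}

We deduce them from two statements about configurations. Each is proved by induction on $(\ell,|N|)$ in lexicographic order, and each is trivial for $k=\ell=0$.

\subsection{Separation}
\begin{prop}\label{prop:sep}
A configuration in $\overline{\Pos^\ell_{k,N}}$ has regular solutions in the cell of at most one recipe in $\Gr^\geq_{k,N;\ell}$.
\end{prop}
\begin{proof}
Suppose that two recipes have regular solutions. By Lemma \ref{lem:rigid} we may assume that $(z,\Lambda)$ is a generic point of $\Pos^\ell_{k,N}$. Let $(C,E)\in S$ be either solution. We first show that $(z,\Lambda)$ determines the last step of $S$.

Put $t_0=\infty$ if this step is a zero column, and $t_0=\gamma/\delta$ otherwise. For $0\leq t<t_0$, the map $e_d\mapsto e_d-te_c$ sends $(C,E)$ to a solution of $(z(t),\Lambda)$. This solution is again in $S$: either nothing changes, or $\gamma$ is replaced by $\gamma-t\delta$. So $t_0\leq t_*$ by Lemma \ref{lem:beyond}. If the step is a product, then $z(y)\in\omega_a$. If it is a forward limit, then $z(y)\in\Lambda$. In either case \eqref{eq:cramer} shows that this plane is a wall with ratio $t_0$, so it is the first wall. Thus both recipes end with a zero column if there is no wall, with a product at $a$ if the first wall is $\omega_a$, and with a forward limit if it is $\Lambda$.

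\smallskip\noindent\textbf{No wall.}
Apply Lemma \ref{lem:nowall} and induction.

\smallskip\noindent\textbf{The first wall is $\omega_a$.}
Up to scale, $v$ is the vector of Lemma \ref{lem:factor}, so both solutions have the derived configurations $z^L,z^R$ of that lemma. Comparing the signs $s$ gives $\dim C_R\equiv k_R$, and then $\dim C_L\equiv k_L\pmod2$. Apply Lemma \ref{lem:lower} to a functional which vanishes only at the two ends of one edge. It gives $\dim C_R\leq k_R$ and $\dim C_L\leq k_L$, the latter being trivial for $a=1$. Both are equalities, since the two sides of each add up to $k-1$.

Let $\ell=1$, and apply Lemma \ref{lem:lower} to a generic functional vanishing on $\Lambda$. If the loop is in the left factor, it gives $h_L\geq k_L+3$ and $h_R\geq k_R+1$. These are equalities, since $h_L+h_R=k+3$. If the loop is in the right factor, then in the same way $(h_L,h_R)=(k_L+1,k_R+3)$. So the configuration determines the side of the loop, and the derived configuration on that side lies in $\Pos^1$. By induction, the two recipes have the same factors.

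\smallskip\noindent\textbf{The first wall is $\Lambda$.}
Write the solution as $\FL(M,y)$. By (G1) we may take $y$ as in Lemma \ref{lem:forward}, so that $M$ is a regular solution of some $z'(\mu,\nu)$. By Lemmas \ref{lem:support}(a) and \ref{lem:forward}(b), $\mu>0$. Using (G2), and (G3) with $t\geq0$, we arrange $(\mu,\nu)=(1,-T)$, with the same large $T$ for both solutions. By Lemma \ref{lem:forward}(a) and induction, the two tree recipes agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
The configuration of a point in two images lies in $\overline{\Pos^\ell_{k,n}}$ by Lemma \ref{lem:amplP}. It has a regular solution in both cells by Lemma \ref{lem:regular}. Apply Proposition \ref{prop:sep}.
\end{proof}

\subsection{Surjectivity}
\begin{prop}\label{prop:surj}
Every configuration in $\overline{\Pos^\ell_{k,N}}$ has a solution in the closure of a BCFW cell in $\Gr^\geq_{k,N;\ell}$.
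\end{prop}
\begin{proof}
The union of the closed cells is compact, and being a solution is a closed condition. So we may assume that $(z,\Lambda)$ is a generic point of $\Pos^\ell_{k,N}$.

\smallskip\noindent\textbf{No wall.}
By Lemma \ref{lem:nowall} and induction, the configuration without $z_d$ has a solution. Add a zero column.

\smallskip\noindent\textbf{The first wall is $\omega_a$.}
By Lemma \ref{lem:factor} and induction, $z^L$ and $z^R$ have solutions in closed tree cells, of dimensions $k_L$ and $k_R$. For $a=1$ the left solution is $0$. Let $\ell=1$. Lemma \ref{lem:lower}, for a generic functional vanishing on $\Lambda$, gives $h_L\geq k_L+1$ and $h_R\geq k_R+1$. By parity and $h_L+h_R=k+3$, one of these is an equality and the other has a gap of $2$. The side with the gap is not a triangle, since a triangle has fewer than three half-turns. So that side lies in $\Pos^1$, and we replace its solution by one in a closed one-loop cell, again by induction.

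For either value of $\ell$ we now have factors in closed cells $\overline{S_L}$ and $\overline{S_R}$. The vectors $z^L_a,z^L_b,z^L_n$ are independent by genericity, and $z^R_b,z^R_c,z^R_d,z^R_n$ are independent because $z^R$ is positive. So $\{a,b,n\}$ is coindependent for $C_L$, and $\{b,c,d,n\}$ is coindependent for $C_R$. By Lemma \ref{lem:pos}(a) the sums defining the product are direct, so the product is continuous at these factors. It therefore lies in $\overline{S_L\bowtie S_R}$, and it solves $(z,\Lambda)$.

\smallskip\noindent\textbf{The first wall is $\Lambda$.}
By Lemma \ref{lem:forward}(a) and induction, $z'=z'(1,-T)$ has a solution $M$ of dimension $k+1$ in a closed tree cell $\overline{S'}$. The set $\{A,B\}$ is coindependent for $M$, since $z'_A,z'_B$ are independent. If column $B$ of $M$ were zero, $M$ would also solve $z'(0,0)$, contrary to Lemma \ref{lem:forward}(b). So $M^\circ\neq M$, and the last step of $S'$ is a product.

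The vectors $z_c,\hat z_d,z'_B,z_n$ are independent. Hence any vector of $M$ supported on $\{c,d,A,B,n\}$ is a multiple of $q$. If $q\in M$, then $\psi$ is not injective on $M^\circ$, so $e_A\in M$ by Lemma \ref{lem:pos}(b). This is impossible, as $z'_A\neq0$. Thus $\{c,d,A,B,n\}$ is coindependent for $M$, and so also for the nearby points of $S'$. By Lemma \ref{lem:support}(c), $S'$ is admissible. By Lemma \ref{lem:pos}(b), $\FL(\,\cdot\,,y)$ is defined and continuous at $M$. So $\FL(M,y)$ lies in $\overline{\FL(S')}$, and it solves $(z,\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
By Lemma \ref{lem:amplP} and Proposition \ref{prop:surj}, every point of the amplituhedron lies in $\tZ(\overline S)=\overline{\tZ(S)}$ for some cell $S$. The reverse inclusion holds because $\overline S\subseteq\Gr^\geq_{k,n;\ell}$.

Suppose that no boundary twistor vanishes at a point of the amplituhedron. Its configuration lies in $\overline{\Pos^\ell_{k,n}}$, so the boundary twistors are positive and the configuration lies in the open set $\Pos^\ell_{k,n}$. The configurations of all nearby points of $\Gr_{k,k+4;\ell}$ lie in $\Pos^\ell_{k,n}$ too. By Proposition \ref{prop:surj} these points have nonnegative preimages. So the given point is interior.
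\end{proof}

\begin{thebibliography}{ELPSTW}

\bibitem[ABCCT]{ABCCT} N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, S.~Caron-Huot and J.~Trnka, \emph{The all-loop integrand for scattering amplitudes in planar $\mathcal N=4$ SYM}, J. High Energy Phys. 01 (2011), 041.

\bibitem[AHTT]{AHTT} N.~Arkani-Hamed, H.~Thomas and J.~Trnka, \emph{Unwinding the amplituhedron in binary}, J. High Energy Phys. 01 (2018), 016.

\bibitem[AHT]{AHT} N.~Arkani-Hamed and J.~Trnka, \emph{The amplituhedron}, J. High Energy Phys. 10 (2014), 030.

\bibitem[BH]{BH} Y.~Bai and S.~He, \emph{The amplituhedron from momentum twistor diagrams}, arXiv:1408.2459.

\bibitem[BCFW]{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, \emph{Direct proof of the tree-level scattering amplitude recursion relation in Yang--Mills theory}, Phys. Rev. Lett. 94 (2005), 181602.

\bibitem[ELPSTW]{ELPSTW} C.~Even-Zohar, T.~Lakrec, M.~Parisi, M.~Sherman-Bennett, R.~Tessler and L.~Williams, \emph{Cluster algebras and tilings for the $m=4$ amplituhedron}, arXiv:2310.17727.

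\bibitem[ELT]{ELT} C.~Even-Zohar, T.~Lakrec and R.~Tessler, \emph{The amplituhedron BCFW triangulation}, arXiv:2112.02703.

\bibitem[Gal1]{Gal1} P.~Galashin, \emph{Amplituhedra and origami, I: tree level}, arXiv:2410.09574.

\bibitem[Gal2]{Gal2} P.~Galashin, \emph{Amplituhedra and origami, II: loop level}, arXiv:2606.03439.

\bibitem[GK]{GK} F.~R.~Gantmacher and M.~G.~Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, 2002. Russian original 1950.

\bibitem[Kar]{Karp} S.~N.~Karp, \emph{Sign variation, the Grassmannian, and total positivity}, J. Combin. Theory Ser. A 145 (2017), 308--339.

\bibitem[KW]{KW} S.~N.~Karp and L.~K.~Williams, \emph{The $m=1$ amplituhedron and cyclic hyperplane arrangements}, Int. Math. Res. Not. 2019, no.~5, 1401--1462.

\bibitem[Tes]{Tes} R.~Tessler, \emph{Notes on the one-loop amplituhedron and its BCFW tiling}, arXiv:2506.22238.

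\end{thebibliography}

\end{document}
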